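\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{times}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\Ge}{\varepsilon}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\rs}[1]{\langle #1\rangle}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Rank-metric codes of every ratio and their list decoding\\ up to capacity against a delayed adversary}
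\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A code of $n\times t$ matrices with ratio $\rho=n/t\le1$ can be list decoded from $\tau n$ rank errors at rates up to $(1-\tau)(1-\rho\tau)$. Known efficient algorithms approach this curve only as $\rho\to0$. For square matrices none of them passes the unique decoding radius $(1-R)/2$, although the limit is $1-\sqrt R$.

We show that the whole curve can be reached efficiently once the adversary is delayed by a single row. The adversary is computationally unbounded and knows the code and the message. It chooses each row of the error after seeing all earlier rows of the codeword. The encoder has private coins and shares no randomness with the decoder. For every finite field, every $\rho\in(0,1]$ and every $\tau<1$, we construct explicit codes of rate $(1-\tau)(1-\rho\tau)-\Ge$ with a polynomial time decoder, list size $O(1/\Ge^2)$ and failure probability $2^{-\Omega(\Ge^2n)}$. The rate is optimal in this model. In particular, square binary matrices can be decoded to any radius below $1-\sqrt R$. With a pseudorandom mask, the same rate is attained against circuits of a fixed polynomial size that see the entire codeword. The classical problem, in which the adversary is neither delayed nor bounded, is not solved here.

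The main idea is an error trap that the encoder draws at random, row by row, and that transmits its own description. The description is encoded as a subspace and is mixed into later rows of the trap. The event that traps the error also forces this subspace into the row space of the received matrix, where the decoder can find it.
\end{abstract}

\section{Introduction}
Let $\MM_{n\times t}(\F_q)$ be the space of $n\times t$ matrices over $\F_q$, with distance $\rank(A-B)$. We take $n\le t$ throughout and call $\rho=n/t$ the ratio. Gabidulin codes \cite{Ga85} of rate $R$ correct about $(1-R)n/2$ rank errors in polynomial time, and this is optimal for unique decoding of worst-case errors. List decoding permits many more errors in principle. It has been hard to realize this gain efficiently unless $\rho$ is small, and square matrices are the hardest case.

A codeword is usually regarded as a sequence of $n$ symbols from $\F_q^t$, namely its rows. In the classical model the adversary sees all of them before choosing the error. We study an adversary that sees each row only after it has chosen the error on that row.

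\begin{defn}\label{def:1}
A \emph{stochastic code} with message set $\mM$ is a randomized map from $\mM$ to $\MM_{n\times t}(\F_q)$. Its rate is $\log_q|\mM|/(nt)$. The coins of the encoder are not given to the decoder.

A \emph{delayed adversary} knows the code and the message, and has unlimited computing power and its own coins. If the codeword $X$ has rows $\bx_1,\dots,\bx_n$, the adversary chooses the $j$th row $\be_j$ of an error matrix $E$ after seeing $\bx_1,\dots,\bx_{j-1}$.

The code is \emph{$(\tau,L,\eta)$-list decodable} against a class of adversaries if it has a decoder that outputs at most $L$ messages and has the following property. For every message, and every adversary in the class that always keeps $\rank(E)\le\tau n$, the list computed from $Y=X+E$ contains the message with probability at least $1-\eta$.
\end{defn}

The only restriction on $E$ itself is its rank, so every row may be corrupted. For a deterministic encoder the delay makes no difference, since the adversary knows the message.

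\subsection{Known results}
The combinatorial limit in the classical model is known.

\begin{prop}[Ding \cite{D15}]
Let $n/t$ tend to $\rho$. A family of codes with ${\rm poly}(n)$ codewords in every ball of radius $\tau n$ has asymptotic rate at most $(1-\tau)(1-\rho\tau)$. With high probability, a random code of rate $(1-\tau)(1-\rho\tau)-\Ge$ has $O(1/\Ge)$ codewords in every such ball.
\end{prop}

We call $(1-\tau)(1-\rho\tau)$ the capacity. Guruswami and Xing \cite{GX13} efficiently decoded subcodes of Gabidulin codes to radius $1-R-\Ge$ at ratio $\Theta(\Ge^2)$, and Guruswami, Wang and Xing \cite{GWX16} made these subcodes explicit. Xing and Yuan \cite{XY} asked for efficient decoding beyond $(1-R)/2$ at ratios that are not small. They achieved it at low rates for ratios up to $1/2$, where their radius is about $\frac23(1-2R)$. Liu, Xing and Yuan \cite{LXY} later went past ratio $1/2$. Random Gabidulin codes have small lists at radius $1-R-\Ge$ when the ratio is small \cite{GXYZ,YZ26}, but those results give no algorithm. For square matrices, Guo, Xing, Yuan and Zhang \cite{GXYZ} list as open even the explicit construction of a code that is list decodable beyond $(1-R)/2$. The goal behind this line of work is the following.

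\begin{quote}
{\bf Open Problem.} For every $\rho\in(0,1]$, find explicit codes of rate close to $(1-\tau)(1-\rho\tau)$ that can be list decoded in polynomial time from $\tau n$ adversarial rank errors.
\end{quote}

For \emph{uniformly random} errors of rank $\tau n$, the Shannon capacity is given by the same expression \cite{MU07,SKK10}. Silva, Kschischang and K\"otter \cite{SKK10} attain it by error trapping: the codeword has a border of zeros, which exposes the row and column spaces of the error. An adversary who knows where the border is defeats this scheme with an error of rank one.

Delayed adversaries have been studied for Hamming errors and erasures in \cite{DJL,DJLS10,DJLS16}. In network coding, Jaggi et al.\ \cite{J08} and Nutman and Langberg \cite{NL08} reach rate $1-\tau$ against several restricted adversaries, including delayed ones. Those schemes use long packets, which is the regime $\rho\to0$. Guruswami and Smith \cite{GS16} obtained efficient binary codes at capacity against oblivious and computationally bounded adversaries in the Hamming metric.

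\subsection{Our results}
We solve the Open Problem for delayed adversaries, and also for computationally bounded ones.

\begin{theorem}{\bf (Main Theorem)}\label{thm:main}
Let $q$ be a prime power, let $0<\Ge<1$, and put $K=\lceil 9/\Ge\rceil$. Let $2\le n\le t$ and $0\le r<n$ be integers with $n\ge2^{19}K^{10}\log_2t$. Put $\tau=r/n$ and $\rho=n/t$.
\begin{itemize}
\item[{\rm(i)}] There is an explicit stochastic code in $\MM_{n\times t}(\F_q)$ of rate at least
\[(1-\tau)(1-\rho\tau)-\Ge\]
that is $(\tau,\,8K^2,\,2^{-\Omega(\Ge^2n)})$-list decodable against delayed adversaries. Construction, encoding and decoding take time ${\rm poly}(q,t)$, with an exponent that does not depend on $\Ge$.
\item[{\rm(ii)}] Fix $q$ and let $S\ge t$. There is a stochastic code of the same rate that is $(\tau,\,{\rm poly}(S),\,1/S+2^{-\Omega(\Ge^2n)})$-list decodable against Boolean circuits of size $S$ that read the entire codeword. Encoding and decoding take time ${\rm poly}(S)$. The code can be sampled in time ${\rm poly}(S)$ with success probability at least $1-2^{-S}$. It is explicit if some language in ${\rm DTIME}(2^{O(m)})$ requires circuits of size $2^{\Omega(m)}$ for all large input lengths $m$.
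\end{itemize}
\end{theorem}

\begin{rmk}
\begin{itemize}
\item[(i)] The rate is optimal in both models, even if lists of size $q^{o(nt)}$ are allowed (Proposition \ref{prop:converse}).
\item[(ii)] For square matrices of rate $R$, the radius approaches $1-\sqrt R$, which exceeds $(1-R)/2$ for every $R\in(0,1)$. In particular, square binary codes of rate $\Omega(\delta^2)$ can be decoded from $(1-\delta)n$ errors.
\item[(iii)] The gap $\Ge$ need not be constant. For $t={\rm poly}(n)$ and large $n$, one may take $\Ge=n^{-1/11}$.
\item[(iv)] The theorem does not solve the Open Problem in the classical model, which is the model of \cite{GX13,GWX16,XY,LXY}. Our guarantee is probabilistic and our adversary is weaker than theirs. Remark \ref{rmk:zero} shows where the delay is needed.
\end{itemize}
\end{rmk}

\subsection{Our techniques}
The first rows of the codeword, about $n-r$ of them, form a data matrix $D$. Suppose that each later row is a random combination $\bb_jD$ of the data rows. A decoder that knows $\bb_j$ can subtract the same combination of the received data rows, and is left with a vector in the row space of the error. A delayed adversary cannot predict $\bb_j$, so these residual vectors eventually span the rows of the error on $D$. The error then becomes an erasure, and correcting it costs about $r$ symbols per data row. This leaves $(n-r)(t-r)$ symbols, which is the capacity.

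The difficulty is that the decoder does not know the $\bb_j$. They contain too many bits to be guessed. Sending them separately in a code of distance greater than $r$ would occupy another $r$ rows.

We encode the past coins as a subspace of small dimension, and add a random vector of that subspace to each later row. This vector behaves like extra noise of small rank, so the residuals come to span it as well. Whatever the $\bb_j$ are, each residual is a combination of received rows. Hence the subspace ends up inside the row space of $Y$, which the decoder can compute without knowing any coins. That row space has codimension $\Omega(\Ge n)$, and it contains only $O(1/\Ge^2)$ subspaces from a suitable code.

The adversary can destroy a long final segment of the codeword, so the description is renewed in each of $O(1/\Ge)$ blocks. A counting argument shows that at least two blocks succeed. The earlier one traps the error, and the later one tells the decoder where the trap was.

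Several ingredients come from earlier work. Error trapping is from \cite{SKK10}, where it is also observed that random errors leave the row space of a codeword of deficient rank inside that of the received matrix. Coding by subspaces is due to K\"otter and Kschischang \cite{KK08}. Sending the encoder's coins as control information, and the pseudorandom mask in part (ii), follow \cite{GS16}. Our data code comes from the subspace designs of Guruswami and Kopparty \cite{GK16}. Our control code adapts the linearized polynomials with restricted coefficients of \cite{GX13,GWX16}. The random combinations come from a small-bias construction of \cite{AGHP}, and pruning a list by a hash is as in \cite{L04,J08}. What is new is the use of the trap to carry its own description, together with its analysis against an adaptive adversary.

\subsection{Organization}
Section 2 constructs the codes and computes their rate. Section 3 analyzes the trap, confines the message to a few affine spaces, and proves that the radius is optimal. Section 4 prunes these spaces and proves both parts of the Main Theorem.

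\section{Construction of rank-metric codes}
\subsection{Notation and parameters}
We write $\rs A$ for the row space of a matrix $A$. Dimensions are over $\F_q$ unless stated otherwise. Keep the hypotheses of Theorem \ref{thm:main}, and note that $K\ge10$. Put
\[\ell=\lfloor n/K\rfloor,\qquad N=\lceil r/\ell\rceil+4,\qquad a=n-N\ell.\]
A codeword will have $a$ data rows, followed by $N$ blocks of $\ell$ trap rows each. If $a\le0$, then $1-\tau\le5/K\le\Ge$, and a code with one message proves the theorem. So assume that $a\ge1$.

Let $g$ be the least integer with $Q:=q^g>nt$. Then $g\le3\log_2t\le\ell$. Put
\[w=\Big\lfloor\frac{\ell}{2K}\Big\rfloor,\quad k=\Big\lfloor\frac nw\Big\rfloor,\quad m=\Big\lfloor\frac\ell k\Big\rfloor,\quad v=\Big\lfloor\frac wk\Big\rfloor,\quad \sigma=gKn+g+n,\quad h=3gKn.\]
Since $\lfloor x\rfloor\ge x/2$ for $x\ge1$, we have
\[\ell\ge\frac n{2K},\qquad w\ge\frac n{8K^2},\qquad 2K^2\le k\le8K^2,\qquad m\ge\frac n{32K^3},\qquad v\ge\frac n{128K^4}.\]
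The hypothesis on $n$ gives $mv\ge2^7K^3n\log_2t$, whereas $kh\le72K^3n\log_2t$. Also $N<2K$, because $N\ell<n$. The inequalities that we shall use are
\begin{equation}\label{eq:trap}
r+4\ell\le N\ell\le r+5\ell,\qquad Nw\le\ell,
\end{equation}
\begin{equation}\label{eq:ctrl}
m\le w,\qquad m\le q^v,\qquad kh\le mv,\qquad k(w-m+1)>n-2\ell.
\end{equation}
The last one follows from $kw>n-w\ge n-\ell$ and $km\le\ell$.

All extension fields below have degree ${\rm poly}(t)$ over $\F_q$. They can be constructed deterministically in time ${\rm poly}(q,t)$ \cite{Sh90}. Roots of polynomials of degree at most $t$ over them can be found within the same bound \cite{Be70}.

\subsection{The data code}
The data code must nearly determine a codeword once the row space of the error is known. The following lemma is the folded Wronskian argument of \cite{GK16}, written out over $\F_q$.

\begin{lemma}\label{lem:data}
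There is an explicit linear code $\mD\subseteq\MM_{a\times t}(\F_q)$ with
\[\dim\mD\ge\big((1-\tau)(1-\rho\tau)-\Ge\big)nt\]
such that, for every subspace $U\subseteq\F_q^t$ of dimension at most $r+\ell$, the space $\mD_U=\{D\in\mD:\ \rs D\subseteq U\}$ has dimension at most $gKn$.
\end{lemma}
\begin{proof}
Put $z=r+\ell+\lceil t/K\rceil$ and $J=\lfloor a/g\rfloor$. We have $z\le t$, because $r+\ell<n-3\ell$ and $t-t/K\ge n-2\ell$. Find a primitive element $\gamma$ of $\F_Q$ by exhaustive search, and identify $\F_Q^t$ with the polynomials of degree less than $t$. For $0\le i<J$ let
\[V_i=\{P\in\F_Q^t:\ P(\gamma^{iz+j})=0\mbox{ for }0\le j<z\}.\]
All these evaluation points are distinct, since $Jz\le nt\le Q-1$. Expanding in a basis of $\F_Q$ over $\F_q$ turns a vector of $\F_Q^t$ into a $g\times t$ matrix. Let $\mD$ consist of the matrices obtained by stacking one element of each $V_i$ and appending $a-Jg$ zero rows.

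Then $\dim\mD=Jg(t-z)$. Both factors are nonnegative, and \eqref{eq:trap} gives
\[\frac{Jg}n\ge1-\tau-\frac6K,\qquad\frac{t-z}t\ge1-\rho\tau-\frac3K.\]
So $\dim\mD/(nt)\ge(1-\tau)(1-\rho\tau)-9/K$, as required.

Now let $d=\dim U$, where we may assume $1\le d\le r+\ell$. Let $W$ be the $\F_Q$-span of $U$. If $D\in\mD_U$, its $i$th group of rows represents an element of $V_i\cap W$. It therefore suffices to prove $\sum_i\dim_{\F_Q}(V_i\cap W)\le Kn$.

Choose a basis $P_1,\dots,P_d$ of $W$ with distinct degrees, and put
\[\Delta(x)=\det\big(P_\alpha(\gamma^{\beta}x)\big)_{1\le\alpha\le d,\ 0\le\beta<d}.\]
Its coefficient in degree $\sum_\alpha\deg P_\alpha$ is a nonzero multiple of the Vandermonde determinant of the distinct elements $\gamma^{\deg P_\alpha}$. Thus $\Delta\ne0$ and $\deg\Delta\le dt$. If $0\le j\le z-d$, every $P\in V_i\cap W$ gives a row $(P(\gamma^\beta x))_\beta$ that vanishes at $x=\gamma^{iz+j}$. Changing the basis of $W$ shows that this point is a root of $\Delta$ of multiplicity at least $\dim_{\F_Q}(V_i\cap W)$. Hence
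\[\sum_i\dim_{\F_Q}(V_i\cap W)\le\frac{dt}{z-d+1}\le Kd\le Kn.\qedhere\]
\end{proof}

\subsection{The control code}
The control code encodes $h$ symbols as a subspace of dimension at most $w$. It can be list decoded from a containing space that fills almost the whole ambient space.

\begin{lemma}\label{lem:control}
There is an explicit map $\Gamma:\F_q^h\to\MM_{w\times kw}(\F_q)$ with the following property. If $U\subseteq\F_q^{kw}$ is a subspace with $\dim U<k(w-m+1)$, then fewer than $k$ vectors $\mu$ satisfy $\rs{\Gamma(\mu)}\subseteq U$. They can be found from $U$ in time ${\rm poly}(q,t)$.
\end{lemma}
\begin{proof}
Write $F=\F_{q^w}$ and identify $F^k$ with $\F_q^{kw}$. Fix an $\F_q$-linear injection $\F_{q^v}^k\to F$ and distinct elements $\lambda_0,\dots,\lambda_{m-1}\in\F_{q^v}$. Let $H_i\subseteq F$ be the image of the line $\F_{q^v}\cdot(1,\lambda_i,\dots,\lambda_i^{k-1})$. By the Vandermonde determinant, the sum of any $k$ or fewer of the $H_i$ is direct.

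Put $H=H_0\times\dots\times H_{m-1}$, a space of dimension $mv$. For $y=(y_0,\dots,y_{m-1})\in H$ define $f_y:F\to F^k$ by
\[f_y(x)=\sum_{i=0}^{m-1}\big(y_i,\,y_i^q,\,\dots,\,y_i^{q^{k-1}}\big)\,x^{q^i}.\]
This expression is $\F_q$-linear in each of $x$ and $y$. Thus $H_U=\{y\in H:\ f_y(F)\subseteq U\}$ is a subspace, and it can be computed by linear algebra. We claim that
\begin{equation}\label{eq:claim}\dim H_U<k.\end{equation}

Suppose otherwise. Let $B_i\subseteq H_i$ be the space of $i$th coordinates of those $y\in H_U$ whose later coordinates vanish. Then $\sum_i\dim B_i=\dim H_U\ge k$. Choose a basis of each $B_i$, and select $k$ basis elements $\beta_1,\dots,\beta_k$ in total, with $\beta_s$ taken from $B_{d_s}$. They come from at most $k$ of the $H_i$, so they are linearly independent over $\F_q$. Therefore the Moore matrix $(\beta_s^{q^u})_{0\le u<k,\,1\le s\le k}$ is invertible.

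For each $s$ choose $y^{(s)}\in H_U$ whose last nonzero coordinate is $\beta_s$, in position $d_s$. Consider the $\F_q$-linear map
\[\Psi:F^k\to U,\qquad\Psi(x_1,\dots,x_k)=\sum_{s=1}^kf_{y^{(s)}}\big(x_s^{q^{m-1-d_s}}\big).\]
In column notation it has the form $\sum_{i<m}A_i\,(x_1^{q^i},\dots,x_k^{q^i})^T$, where $A_{m-1}$ is the Moore matrix above. So on $\ker\Psi$, each $x_s^{q^{m-1}}$ equals a polynomial of smaller total degree. Every function from $\ker\Psi$ to $F$ is a polynomial. By repeated substitution it is represented by one of degree less than $q^{m-1}$ in each variable. Counting monomials gives $|\ker\Psi|\le q^{k(m-1)}$. Hence $\dim U\ge kw-k(m-1)$, a contradiction. This proves \eqref{eq:claim}.

Identify $\F_q^h$ with $\F_{q^h}$. By \eqref{eq:ctrl} we can fix an $\F_q$-linear injection $\iota:\F_{q^h}^k\to H$. Put $y(\mu)=\iota(1,\mu,\dots,\mu^{k-1})$, and let the rows of $\Gamma(\mu)$ be the values of $f_{y(\mu)}$ on a fixed basis of $F$. Then $\rs{\Gamma(\mu)}\subseteq U$ if and only if $(1,\mu,\dots,\mu^{k-1})\in\iota^{-1}(H_U)$.

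By \eqref{eq:claim}, the $\F_{q^h}$-span of $\iota^{-1}(H_U)$ lies in a hyperplane of $\F_{q^h}^k$. The equation of this hyperplane gives a nonzero polynomial of degree less than $k$ that vanishes at every such $\mu$. We compute its roots and test each one.
\end{proof}

\subsection{Construction}
A \emph{seed} is a pair $(\theta,\lambda)\in\F_Q^2$. It determines vectors $\bb\in\F_q^a$ and $\bc\in\F_q^w$ by
\[(\bb,\bc)=\big(\Tr(\theta),\Tr(\theta\lambda),\dots,\Tr(\theta\lambda^{a+w-1})\big),\]
where $\Tr$ is the trace from $\F_Q$ to $\F_q$.

\begin{lemma}\label{lem:bias}
Let $\pi:\F_q^{a+w}\to\F_q^d$ be a linear surjection and let $y\in\F_q^d$. For a uniformly random seed, $\Pr[\pi(\bb,\bc)=y]\le q^{-d}+1/n$.
\end{lemma}
\begin{proof}
Let $\chi$ be a nontrivial additive character of $\F_q$. The probability equals
\[q^{-d}\sum_{\omega\in\F_q^d}\mathbb{E}\,\chi\big(\omega\cdot(\pi(\bb,\bc)-y)\big).\]
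For $\omega\ne0$ we have $\omega\cdot\pi(\bb,\bc)=\Tr(\theta P(\lambda))$, where $P\in\F_q[x]$ is nonzero and has degree less than $a+w\le n$. Averaging over $\theta$ shows that the corresponding expectation has absolute value $\Pr[P(\lambda)=0]\le n/Q\le1/n$.
\end{proof}

For $D\in\MM_{a\times t}(\F_q)$, let $D(x)\in\F_q[x]$ be the polynomial of degree less than $at$ whose coefficients are the entries of $D$ in a fixed order.

\medskip\noindent{\bf Encoding.} The message set is $\mD$. To encode $D\in\mD$, take the rows of $D$ as the first $a$ rows of $X$. Then do the following for $i=1,\dots,N$, with fresh independent coins at every step.
\begin{enumerate}
\item Choose a uniformly random key $\kappa_i\in\F_{q^\sigma}$ and form the control message
\[\mu_i=\big(i,\ \mbox{all seeds of blocks }1,\dots,i-1,\ \kappa_i,\ D(\kappa_i)\big)\in\F_q^h.\]
We use a fixed format padded with zeros. It fits because $g+2gn+2\sigma\le h$.
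\item Let $\Gamma_i\in\MM_{w\times t}(\F_q)$ be $\Gamma(\mu_i)$ followed by $t-kw$ zero columns.
\item For each $j$ with $(i-1)\ell<j\le i\ell$, choose a uniformly random seed. Let $(\bb_j,\bc_j)$ be its vectors, and set
\begin{equation}\label{eq:row}\bx_{a+j}=\bb_jD+\bc_j\Gamma_i.\end{equation}
These indices $j$ are the \emph{steps} of block $i$.
\end{enumerate}

By Lemma \ref{lem:data}, the rate is at least $(1-\tau)(1-\rho\tau)-\Ge$.

\section{List decoding}
Fix a message $D$ and a delayed adversary. By averaging we may also fix the adversary's coins. The remaining randomness is drawn in the order $\kappa_1$, the seeds of block $1$, $\kappa_2$, the seeds of block $2$, and so on. The delay enters through one fact: \emph{the error rows $\be_1,\dots,\be_{a+j}$ are determined by the coins drawn before the seed of step $j$.}

Let $Y=X+E$ have rows $\by_1,\dots,\by_n$. Let $E_0$ and $Y_0=D+E_0$ consist of the first $a$ rows of $E$ and $Y$.

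\subsection{Residuals}
Define the residual of step $j$, and the span of the residuals so far, by
\[\bs_j=\by_{a+j}-\bb_jY_0,\qquad S_j={\rm span}\{\bs_1,\dots,\bs_j\},\qquad S_0=\{0\}.\]
If step $j$ lies in block $i$, then \eqref{eq:row} gives
\begin{equation}\label{eq:res}\bs_j=\be_{a+j}-\bb_jE_0+\bc_j\Gamma_i.\end{equation}
By its definition, every residual lies in $\rs Y$. By \eqref{eq:res}, it also lies in $\rs E+\sum_i\rs{\Gamma_i}$. Hence, for every outcome of the coins,
\begin{equation}\label{eq:S}S_j\subseteq\rs Y,\qquad\dim S_j\le r+Nw\le r+\ell.\end{equation}

\begin{defn}
Put $G_i=\rs{E_0}+\rs{\Gamma_i}$. Block $i$ is \emph{saturated} if $G_i\subseteq S_{i\ell}$. Step $j$ is \emph{idle} if $\bs_j\in S_{j-1}$.
\end{defn}

The rank bound in \eqref{eq:S} forces many idle steps. The next lemma shows that the adversary can place only a few of them in a block that it keeps unsaturated.

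\begin{lemma}\label{lem:idle}
For each $i$, the probability that block $i$ is unsaturated and contains at least $w$ idle steps is at most $e^3(4/5)^w$.
\end{lemma}
\begin{proof}
Condition on all coins up to and including $\kappa_i$. This fixes $G=G_i$. For $(i-1)\ell\le j\le i\ell$ put
\[d_j=\dim\big((G+S_j)/S_j\big).\]
This sequence is nonincreasing and is bounded by $r+w\le n$. Let $I_j$ count the idle steps $j'\le j$ of block $i$ with $d_{j'-1}>0$. If the block is unsaturated, then every $d_j$ is positive, and $I_{i\ell}$ counts all its idle steps. So it suffices to bound $\Pr[I_{i\ell}\ge w]$.

For $d\ge1$ put $p_d=2^{-d}+1/n$, so that $p_d\le2/3$. Define
\[\Phi_j=\Big(\frac54\Big)^{I_j}\prod_{d=1}^{d_j}\Big(1+\frac32p_d\Big).\]
We show that $\Phi_j$ is a supermartingale. Condition on all coins drawn before the seed of step $j$. This fixes $S_{j-1}$, the number $d=d_{j-1}$, and the row $\be_{a+j}$. By \eqref{eq:res}, $\bs_j-\be_{a+j}\in G$. There are three cases.

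\emph{Case 1: $d=0$.} Then $\Phi_j=\Phi_{j-1}$.

\emph{Case 2: $d>0$ and $\be_{a+j}\notin G+S_{j-1}$.} Then the step is not idle, so $\Phi_j\le\Phi_{j-1}$.

\emph{Case 3: $d>0$ and $\be_{a+j}\in G+S_{j-1}$.} Then $\bs_j\in G+S_{j-1}$. Either the step is idle and $d_j=d$, or it is not idle and $d_j=d-1$. The map
\[(\bb,\bc)\longmapsto-\bb E_0+\bc\Gamma_i\pmod{S_{j-1}}\]
is a linear surjection onto $(G+S_{j-1})/S_{j-1}$. The step is idle exactly when this map sends $(\bb_j,\bc_j)$ to the class of $-\be_{a+j}$. The seed of step $j$ is still uniform, so by Lemma \ref{lem:bias} this has some probability $p\le p_d$. Therefore
\[\frac{\mathbb{E}\,\Phi_j}{\Phi_{j-1}}=\frac54p+\frac{1-p}{1+\frac32p_d}\le\frac54p_d+\frac{1-p_d}{1+\frac32p_d}\le1.\]
The last inequality is equivalent to $p_d\le2/3$.

At the start of the block, $\Phi_{(i-1)\ell}\le\exp\big(\frac32\sum_{d=1}^np_d\big)\le e^3$. Since $\Phi_{i\ell}\ge(5/4)^{I_{i\ell}}$, Markov's inequality completes the proof.
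\end{proof}

\begin{lemma}\label{lem:two}
With probability at least $1-Ne^3(4/5)^w$, at least two blocks are saturated.
\end{lemma}
\begin{proof}
Each step that is not idle increases $\dim S_j$ by one. By \eqref{eq:trap} and \eqref{eq:S}, there are at least $N\ell-(r+\ell)\ge3\ell$ idle steps. With the stated probability, none of the $N$ events in Lemma \ref{lem:idle} occurs. The unsaturated blocks then contain at most $Nw\le\ell$ idle steps in total. So the saturated blocks contain at least $2\ell$ steps, and each block has only $\ell$.
\end{proof}

\subsection{Analysis of list and list size}
Call $\mu\in\F_q^h$ a \emph{candidate} if $\rs{\Gamma(\mu)}$ is contained in the projection of $\rs Y$ to the first $kw$ coordinates.

\begin{lemma}\label{lem:cand}
For every outcome of the coins there are fewer than $k$ candidates. They can be computed from $Y$ in time ${\rm poly}(q,t)$.
\end{lemma}
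\begin{proof}
By \eqref{eq:row}, $\rs Y\subseteq\rs D+\rs E+\sum_i\rs{\Gamma_i}$. Hence \eqref{eq:trap} and \eqref{eq:ctrl} give
\[\dim\rs Y\le a+r+Nw\le n-3\ell<k(w-m+1).\]
Projection does not increase dimension, so Lemma \ref{lem:control} applies.
\end{proof}

Discard any candidate that does not have the format of a control message. A remaining candidate $\mu$ specifies an index $i$ and seeds for the steps $j\le(i-1)\ell$. Let $\bb'_j\in\F_q^a$ be the vectors determined by those seeds, and put
\[U(\mu)={\rm span}\{\by_{a+j}-\bb'_jY_0:\ 1\le j\le(i-1)\ell\},\qquad\mA(\mu)=\{D'\in\mD:\ \rs{Y_0-D'}\subseteq U(\mu)\}.\]
The set $\mA(\mu)$ is the solution set of a linear system over $\F_q$ that the decoder can write down.

\begin{lemma}\label{lem:affine}
Suppose that blocks $i'<i$ are saturated. Then $\mu_i$ is a candidate, and $\mA(\mu_i)=D+\mD_{S_{(i-1)\ell}}$.
\end{lemma}
\begin{proof}
Since block $i$ is saturated, $\rs{\Gamma_i}\subseteq S_{i\ell}\subseteq\rs Y$. So $\mu_i$ is a candidate. It contains the true seeds, and hence $U(\mu_i)=S_{(i-1)\ell}$. Since block $i'$ is saturated,
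\[\rs{Y_0-D}=\rs{E_0}\subseteq S_{i'\ell}\subseteq S_{(i-1)\ell}.\]
Thus a matrix $D'\in\mD$ lies in $\mA(\mu_i)$ if and only if $\rs{D'-D}\subseteq S_{(i-1)\ell}$.
\end{proof}

By Lemma \ref{lem:data}, this affine space has dimension at most $gKn$. In Section 4 we reduce it to one point.

\begin{rmk}\label{rmk:zero}
The construction needs the delay. An adversary who sees the current row can apply $E=XP$ for a fixed $t\times t$ matrix $P$ of rank $r$. Then \eqref{eq:res} becomes $\bs_j=\bc_j\Gamma_i(I+P)$. The residuals span at most $\ell$ dimensions, while $E_0$ can have much larger rank.
\end{rmk}

\subsection{Decoding radius}
The usual counting argument shows that the tradeoff between rate and radius cannot be improved.

\begin{prop}\label{prop:converse}
Let a stochastic code with message set $\mM$ have a decoder with list size $L$. Suppose that for every message and every fixed matrix $E$ of rank $r$, the decoder succeeds with probability at least $1/2$. Then $|\mM|\le8L\,q^{(n-r)(t-r)}$.
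\end{prop}
\begin{proof}
Let $T$ be the number of $n\times t$ matrices of rank $r$. Counting those whose upper left $r\times r$ block is invertible gives $T\ge\frac14q^{r(n+t-r)}$. Choose $E$ uniformly among the $T$ matrices. For each message, each value of $Y$ then has probability at most $1/T$. Each value of $Y$ yields at most $L$ messages. Summing the success probabilities over all messages gives $|\mM|/2\le Lq^{nt}/T$.
\end{proof}

A fixed error can be produced by a delayed adversary, and also by a circuit with constant output. So the bound applies to both parts of Theorem \ref{thm:main}.

\section{Pruning list size}
\subsection{An algorithm for delayed adversaries}
The key $\kappa_i$ is drawn after $S_{(i-1)\ell}$ is determined. For this reason the value $D(\kappa_i)$ identifies $D$ within the space of Lemma \ref{lem:affine}, even though the adversary may learn $\kappa_i$ afterwards.

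\begin{lemma}\label{lem:hash}
With probability at least $1-Nq^{-n}$, the following holds for every $i$: no nonzero $Z\in\mD_{S_{(i-1)\ell}}$ satisfies $Z(\kappa_i)=0$.
\end{lemma}
\begin{proof}
Fix $i$ and condition on all coins drawn before $\kappa_i$. This fixes $S_{(i-1)\ell}$. By \eqref{eq:S} and Lemma \ref{lem:data}, there are at most $q^{gKn}$ matrices $Z$ to consider. For each nonzero one, $Z(x)$ has fewer than $nt<q^g$ roots. The probability of failure at $i$ is therefore at most $q^{gKn+g-\sigma}=q^{-n}$.
\end{proof}

\noindent{\bf Decoding.} Compute the candidates by Lemma \ref{lem:cand}. (If $\rank(Y)>n-3\ell$, which cannot happen when $\rank(E)\le r$, output the empty list.) For each candidate $\mu$ of the correct format, let $\kappa,\zeta\in\F_{q^\sigma}$ be its last two components. Solve the $\F_q$-linear system
\begin{equation}\label{eq:final}D'\in\mA(\mu),\qquad D'(\kappa)=\zeta.\end{equation}
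If it has exactly one solution, add that solution to the list.

\begin{theorem}{\bf [Part (i) of Main Theorem]}\label{thm:one}
The code of Section 2 has rate at least $(1-\tau)(1-\rho\tau)-\Ge$ and is $(\tau,8K^2,\eta)$-list decodable against delayed adversaries, where $\eta=44K(4/5)^{n/(8K^2)}=2^{-\Omega(\Ge^2n)}$. All algorithms run in time ${\rm poly}(q,t)$.
\end{theorem}
\begin{proof}
The rate is given by Lemma \ref{lem:data}. Each candidate contributes at most one message, so the list has fewer than $k\le8K^2$ elements.

Suppose that the conclusions of Lemmas \ref{lem:two} and \ref{lem:hash} both hold, and let $i'<i$ be saturated blocks. By Lemma \ref{lem:affine}, $\mu_i$ is a candidate. For this candidate, the solutions of \eqref{eq:final} are the matrices $D+Z$ with $Z\in\mD_{S_{(i-1)\ell}}$ and $Z(\kappa_i)=0$. The only such matrix is $D$, so $D$ is in the list. The failure probability is at most
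\[N\big(e^3(4/5)^w+q^{-n}\big)\le44K(4/5)^w\le\eta.\]

The algorithms consist of field constructions, linear algebra in dimension ${\rm poly}(t)$, and one root-finding step. Since $K\le n\le t$, the exponent of the running time is an absolute constant.
\end{proof}

\subsection{An algorithm for bounded adversaries}
Now fix $q$. The adversary is a Boolean circuit $A$ of size $S\ge t$ that reads the whole transmitted matrix and outputs an error of rank at most $r$. The circuit may depend on the code and the message. As in \cite{GS16}, we hide the codeword with a pseudorandom mask.

Call a multiset $\mathcal{P}\subseteq\MM_{n\times t}(\F_q)$ \emph{$S'$-pseudorandom} if no circuit of size $S'$ distinguishes a uniform element of $\mathcal{P}$ from a uniform matrix with advantage more than $1/S'$. For $S'\ge nt$ there are $2^{O(S'\log S')}$ such circuits. By Hoeffding's inequality, a random multiset of size ${\rm poly}(S')$ is $S'$-pseudorandom with probability at least $1-2^{-S'}$.

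Under the hardness assumption in Theorem \ref{thm:main}(ii), Impagliazzo and Wigderson \cite{IW97} construct, in time ${\rm poly}(s)$, a multiset of $s$-bit strings that fools circuits of size $s$ to within $1/s$. Take $s={\rm poly}(S')$, and convert blocks of $O(\log S')$ bits into nearly uniform elements of $\F_q$. This gives an explicit $S'$-pseudorandom multiset of size ${\rm poly}(S')$.

\begin{theorem}{\bf [Part (ii) of Main Theorem]}
There is $S'={\rm poly}(S)$ with the following property. Every $S'$-pseudorandom multiset $\mathcal{P}$ yields a code, of the same rate as in Theorem \ref{thm:one}, that is $(\tau,\,8K^2|\mathcal{P}|,\,\eta+1/S)$-list decodable against circuits of size $S$. Encoding and decoding take time $|\mathcal{P}|\cdot{\rm poly}(t)$.
\end{theorem}
\begin{proof}
Let $X$ be the encoding of $D$ from Section 2, and let ${\rm Dec}$ be the decoder of Theorem \ref{thm:one}. The new encoder sends $X+Z$ for a uniform $Z\in\mathcal{P}$. On input $Y$, the new decoder outputs the union of the lists ${\rm Dec}(Y-Z')$ over all $Z'\in\mathcal{P}$. Taking $Z'=Z$, we see that it can fail only if
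\begin{equation}\label{eq:fail}D\notin{\rm Dec}\big(X+A(X+Z)\big).\end{equation}

Suppose first that $Z$ is a uniform matrix. Then $A(X+Z)$ is independent of $X$, so a delayed adversary can produce this error from its own coins. By Theorem \ref{thm:one}, \eqref{eq:fail} has probability at most $\eta$.

For fixed $D$ and $X$, condition \eqref{eq:fail} is computed from $Z$ by a circuit of size $S+{\rm poly}(t)$. Let $S'$ be at least this size and at least $nt$. Replacing the uniform matrix by a uniform element of $\mathcal{P}$ then changes the probability by at most $1/S$. Averaging over $X$ completes the proof.
\end{proof}

\end{document}
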